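\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\evec{\mathbf e}
\def\uvec{\mathbf u}
\def\dvec{\mathbf d}
\def\bg{\mathbf b}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\wt{\widetilde}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Directed geodesics from the Burke property]{Directed geodesics of the corner growth model: a short proof from the Burke property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that in the exponential corner growth model the semi-infinite geodesics in a given direction exist, are unique and coalesce, and that this direction carries no bi-infinite geodesic. The starting point is an elementary identity for three exponential random variables. No Busemann limit, shape theorem, ergodic theorem or midpoint theorem is needed. Coalescence comes from an induction along one antidiagonal, in which each step resamples two weights. The self-duality of the geodesic tree follows as a corollary.
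\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its geodesics}
Let $(\Omega,\mathfrak S,\P)$ be a probability space on which $\Z^2$ acts by measure-preserving shifts $\theta_x$. Throughout, $Y=(Y_x)_{x\in\Z^2}$ are i.i.d.\ $\Exp(1)$ weights with $Y_x=Y_0\circ\theta_x$ almost surely. A lattice path is \emph{up-right} if each of its steps is $\evec_1$ or $\evec_2$. For $x\le y$, the last-passage percolation (LPP) time of the \emph{corner growth model} (CGM) is
\[
G_{x,y}=\max\Bigl\{\,\sum_{k=0}^nY_{x_k}:\ (x_k)_{k=0}^n\text{ is up-right},\ x_0=x,\ x_n=y\Bigr\}.
\]
The weights are independent and have no atoms, so almost surely all these maxima are attained uniquely. An up-right path, finite or not, is a \emph{geodesic} if each of its finite segments is a maximizer. A semi-infinite or bi-infinite geodesic $(x_n)$ is \emph{$\uvec$-directed} if $x_n/n\to\uvec$ as $n\to+\infty$.

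\subsection{The aim of the paper and earlier proofs}
We reprove the four main theorems of Sepp\"al\"ainen's paper \cite{Sep}. The central one states that directed geodesics exist, are unique and coalesce. Our contribution is the proof.

The original proof, by Ferrari and Pimentel \cite{FP} with additions by Coupier \cite{Cou}, follows Newman's program \cite{New}. Curvature of the limit shape and fluctuation bounds keep geodesics straight. Coalescence is then obtained as in Licea and Newman \cite{LN}: one finds three disjoint geodesics, shields the middle one by modifying the weights in a box, and reaches a contradiction by the counting argument of Burton and Keane \cite{BK}.

The proof in \cite{Sep} avoids these estimates and works with Busemann functions. It quotes the existence, monotonicity and uniqueness of the Busemann process, the shape theorem, an ergodic theorem for cocycles, and the solution of the midpoint problem, mostly from \cite{Notes}. It derives coalescence from the midpoint theorem by way of Pimentel's duality \cite{Pim}.

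We keep the first step of \cite{Sep}, the increment-stationary process, and use none of the other inputs. Two observations make this possible.
\begin{enumerate}
\item The stationary processes need not be identified as Busemann limits or coupled monotonically. If they merely share the weights $Y$, comparing them with each other gives the directions of their geodesics, and uniqueness follows.
\item Put a wall between two neighbors on an antidiagonal if their geodesics never meet. Stationarity forbids walls from merging as they are followed backward. But raising two weights brings two walls one unit closer. Hence there are no walls.
\end{enumerate}
Everything else that we use is proved below, apart from textbook probability: Kolmogorov's extension theorem, regular conditional distributions, Chernoff's bound and the Borel--Cantelli lemma.

\subsection{Other related work}
The construction in Section \ref{s:stat} is that of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. Building geodesics from a cocycle, and reading their direction from its mean, is the method of \cite{DH,GRS,Sep}. The threshold in Lemma \ref{l:tau} is the direction of the competition interface. Its law is due to \cite{FP}, and its role in non-uniqueness is described in \cite{Cou,JRS}.

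To our knowledge the induction on walls is new, but its two ingredients have a long history. It is a small modification argument combined with a mass transport identity, and so it descends from \cite{LN} and its variants \cite{AH,DH,GRS}. The same combination shows that the trees of stationary Eden-type models are finite \cite{AP,BKP}. Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} modify weights in a single antidiagonal strip, in a model that allows antidiagonal steps. Chaika and Krishnan \cite{CK} proved that bi-infinite trajectories of a stationary arrow field do not merge, and that coalescence excludes such trajectories. Steps 1 and 4 in the proof of Theorem \ref{t:coal} are short versions of these two facts, the first in dual form.

Rates of coalescence, about which we say nothing, are obtained in \cite{BSS,SS}. For recent progress on geodesics with general weights see \cite{JRS26}.

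\subsection{Notation}
The order $\le$ on $\Z^2$ is coordinatewise. \emph{Level} $n$ is the antidiagonal $L_n=\{x\in\Z^2:x_1+x_2=n\}$. Within a level, left and right refer to the first coordinate, so the right neighbor of $x$ is $x+\dvec$ with $\dvec=\evec_1-\evec_2$. A \emph{down-right} path has steps $\evec_1$ and $-\evec_2$. $\Exp(\lambda)$ is the exponential law with rate $\lambda$.

The set of directions is $\cU=\{(t,1-t):0\le t\le1\}$, and $\ri\cU$ is $\cU$ without its endpoints. We parametrize $\cU$ by
\[
\uvec(\alpha)=\frac{\bigl(\alpha^2,(1-\alpha)^2\bigr)}{\alpha^2+(1-\alpha)^2},\qquad 0\le\alpha\le1.
\]
The first coordinate of $\uvec(\alpha)$ increases strictly and continuously from $0$ to $1$.

\section{Main results}\label{s:main}

The first theorem concerns all directions at once.

\begin{theorem}\label{t:all}
Almost surely the following hold.

{\rm(i)} Every semi-infinite geodesic is $\uvec$-directed for some $\uvec\in\cU$.

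{\rm(ii)} For $r\in\{1,2\}$ and $x\in\Z^2$, the only semi-infinite geodesic $(x_k)$ from $x$ with $\liminf_k k^{-1}x_k\cdot\evec_{3-r}=0$ is $x_k=x+k\evec_r$.

{\rm(iii)} For every $\uvec\in\cU$ and $x\in\Z^2$, some semi-infinite geodesic from $x$ is $\uvec$-directed.
\end{theorem}

The second is the main one.

\begin{theorem}\label{t:fixed}
Fix $\uvec\in\ri\cU$. Almost surely the following hold.

{\rm(i)} From each $x\in\Z^2$ there is exactly one $\uvec$-directed semi-infinite geodesic $\pi^{\uvec,x}$, and its vertices are Borel functions of $Y$. For all $x,y$ there is a $z$ with $\pi^{\uvec,x}\cap\pi^{\uvec,y}=\pi^{\uvec,z}$.

{\rm(ii)} No bi-infinite geodesic is $\uvec$-directed.
\end{theorem}

Let $\cT_\uvec$ be the graph formed by the edges of all the paths $\pi^{\uvec,x}$. It is connected by Theorem \ref{t:fixed}. It is a tree, because a vertex of lowest level on a cycle would have two outgoing edges. Put $\evec^*=(\frac12,\frac12)$. Let $\cT^*_\uvec$ consist of the edges of the dual lattice $\Z^2+\evec^*$ that cross no edge of $\cT_\uvec$, and let $\wt\cT_\uvec=-\evec^*-\cT^*_\uvec$. The equality in law below is due to Pimentel \cite{Pim}.

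\begin{theorem}\label{t:dual}
Fix $\uvec\in\ri\cU$. There are i.i.d.\ $\Exp(1)$ weights $\wt Y=(\wt Y_x)_{x\in\Z^2}$ on $\Omega$ such that

{\rm(i)} $\wt Y$ is a Borel function of $Y$, and $\wt Y_x\circ\theta_y=\wt Y_{x-y}$ for all $x,y$;

{\rm(ii)} almost surely $\wt\cT_\uvec$ is the tree of $\uvec$-directed geodesics for the weights $\wt Y$.

\noindent Consequently $\wt\cT_\uvec$ and $\cT_\uvec$ have the same law, and $\cT^*_\uvec$ is almost surely a tree.
\end{theorem}

Give $z\in\Z^2$ the type $s$ (source), $c$ (coalescence), $h$ (horizontal) or $v$ (vertical) according as $\cT_\uvec$ contains neither, both, only the first or only the second of the edges $\{z-\evec_1,z\}$ and $\{z-\evec_2,z\}$. Fix $N\in\Z$ and let $\xi_j$ be the type of $(N+j,-j)$.

\begin{theorem}\label{t:mc}
Let $\uvec=\uvec(\alpha)$ with $0<\alpha<1$. Then $(\xi_j)_{j\in\Z}$ is a stationary Markov chain. From $s$ or $h$ it moves to $h$ with probability $\alpha$ and to $c$ otherwise. From $c$ or $v$ it moves to $s$ with probability $\alpha$ and to $v$ otherwise. Its marginal law is $\mu(s)=\mu(c)=\alpha(1-\alpha)$, $\mu(h)=\alpha^2$, $\mu(v)=(1-\alpha)^2$.
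\end{theorem}

The last two theorems are stated in \cite{Sep} for $\uvec\in\cU$, but they concern interior directions. For $\uvec=\evec_r$, Theorem \ref{t:all}(ii) shows that $\cT_\uvec$ and $\cT_\uvec^*$ are families of parallel lines and that $\xi_j$ is constant.

\subsection*{Organization of the proofs}
Section \ref{s:stat} constructs the stationary process. Section \ref{s:dir} proves existence and uniqueness of directed geodesics. Section \ref{s:coal}, which needs nothing from Section \ref{s:dir}, proves coalescence. Section \ref{s:end} collects the conclusions.

\section{Increment-stationary LPP}\label{s:stat}

A \emph{cocycle} is a function $B:\Z^2\times\Z^2\to\R$ with $B_{x,y}+B_{y,z}=B_{x,z}$. Its \emph{edge variables} are $I_x=B_{x,x+\evec_1}$ and $J_x=B_{x,x+\evec_2}$. It \emph{recovers} $Y$ if $Y_x=I_x\wedge J_x$ for all $x$. By additivity this is equivalent, for any fixed $v$, to
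\begin{equation}\label{rec}
B_{x,v}=Y_x+B_{x+\evec_1,v}\vee B_{x+\evec_2,v}\qquad\text{for all }x.
\end{equation}
Put $X_x=B_{x-\evec_1,x}\wedge B_{x-\evec_2,x}$. The \emph{reflected} cocycle $\wt B_{x,y}=B_{-y,-x}$ recovers the weights $\wt Y_x=X_{-x}$.

\begin{proposition}\label{p:stat}
For $0<\alpha<1$ there is a random cocycle $B$ that recovers i.i.d.\ $\Exp(1)$ weights $Y$ and has the following properties.

{\rm(a)} The law of $B$ is invariant under translations and under $B\mapsto\wt B$.

{\rm(b)} The edge variables on any down-right path are independent, with $I_x\sim\Exp(\alpha)$ and $J_x\sim\Exp(1-\alpha)$.

{\rm(c)} For each $n$, the weights on $L_n$ are independent of the restriction of $B$ to the levels above $n$.
\end{proposition}

\begin{proof}
The Burke property states that the map
\[
\Phi(I,J,Y)=\bigl(Y+(I-J)^+,\ Y+(I-J)^-,\ I\wedge J\bigr)
\]
preserves the law $\Exp(\alpha)\otimes\Exp(1-\alpha)\otimes\Exp(1)$. To see this, use the coordinates $D=I-J$, $M=I\wedge J$ and $Y$. In these the density is
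\[
\alpha(1-\alpha)\,e^{-\alpha D^+-(1-\alpha)D^-}\,e^{-M}e^{-Y},
\]
and $\Phi$ exchanges $M$ and $Y$.

Let $R$ be a lattice rectangle with northeast corner $v$. Take independent variables: $\Exp(\alpha)$ on the edges of the north side, $\Exp(1-\alpha)$ on the edges of the east side, and $Y_x\sim\Exp(1)$ at the vertices off these two sides. Define $B_{x,v}$ on the two sides by summing edge variables from $x$ to $v$, and elsewhere in $R$ by \eqref{rec}. Put $B_{x,y}=B_{x,v}-B_{y,v}$. On the unit square with southwest corner $x$, \eqref{rec} gives
\[
(I_x,J_x,X_{x+\evec_1+\evec_2})=\Phi(I_{x+\evec_2},J_{x+\evec_1},Y_x).
\]
Call $Y_x$ and $X_{x+\evec_1+\evec_2}$ the $Y$-weight and the $X$-weight of this square.

Let $\gamma$ be a down-right path from the northwest to the southeast corner of $R$. We claim that the edge variables on $\gamma$, the $Y$-weights of the squares below $\gamma$ and the $X$-weights of the squares above $\gamma$ are independent, with the marginals in (b) for the edges and $\Exp(1)$ for the weights. This holds by construction when $\gamma$ follows the north and east sides. Every other $\gamma$ is reached by pushing the path across one square at a time, and each push applies $\Phi$ to three of the variables. The claim follows.

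The north and east sides of any rectangle $R'\subset R$ lie on some such $\gamma$, with $R'$ below it. So $B$ restricted to $R'$ has the law of the construction carried out in $R'$. Kolmogorov's theorem now gives a translation-invariant cocycle on $\Z^2$ that recovers i.i.d.\ $\Exp(1)$ weights and satisfies (b). Property (c) holds in every $R$, hence on $\Z^2$, because $B_{x,v}$ depends only on the boundary variables and on the weights $Y_y$ with $y\ge x$. Finally, let $\gamma$ follow the west and south sides of $R$. The claim then says that $\wt B$ has the law of the construction in $-R$.
\end{proof}

Let $\cA\subset(0,1)$ be a countable dense set. When a direction $\uvec(\alpha)\in\ri\cU$ has been fixed, we include $\alpha$ in $\cA$. Enlarge the probability space as follows: given $Y$, sample cocycles $B^\beta$, $\beta\in\cA$, independently from their conditional laws given $Y$. Each pair $(Y,B^\beta)$ then has the law of Proposition \ref{p:stat} with parameter $\beta$. By Fubini's theorem, a property of $Y$ that holds almost surely on the larger space holds almost surely on $\Omega$.

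\section{Cocycle geodesics and proofs of the main theorems}

Suppose $B$ recovers $Y$. Define the \emph{arrow} at $x$ by $a_x=\evec_1$ if $I_x\le J_x$, and $a_x=\evec_2$ otherwise. By additivity,
\begin{equation}\label{arrow}
a_x=\evec_1\iff B_{x+\evec_2,\,x+\evec_1}\le0.
\end{equation}
Let $\bg^x=(\bg^x_k)_{k\ge0}$ be the path that starts at $x$ and follows the arrows. Every up-right path satisfies
\begin{equation}\label{dom}
\sum_{k=0}^{n-1}Y_{x_k}\le\sum_{k=0}^{n-1}B_{x_k,x_{k+1}}=B_{x_0,x_n},
\end{equation}
with equality along $\bg^x$. Hence $\bg^x$ is a semi-infinite geodesic. For $B=B^\beta$ we write $a^\beta_x$ and $\bg^{\beta,x}$.

By \emph{planarity} we mean that two up-right paths cannot change their left-right order without meeting. This holds because the difference of their first coordinates changes by at most one from a level to the next.

\subsection{Directions and uniqueness}\label{s:dir}

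\begin{lemma}\label{l:dir}
Almost surely, $\bg^{\alpha,x}$ is $\uvec(\alpha)$-directed for all $\alpha\in\cA$ and $x\in\Z^2$.
\end{lemma}

\begin{proof}
We may take $x=0$. Put $\ell_\beta(y)=y_1/\beta+y_2/(1-\beta)$. For each of the $n+1$ points $y\ge0$ of $L_n$, write $B^\beta_{0,y}=B^\beta_{0,y_1\evec_1}+B^\beta_{y_1\evec_1,y}$. By Proposition \ref{p:stat}(b), each term is a sum of at most $n$ i.i.d.\ exponentials. Chernoff's bound gives $\P\{|B^\beta_{0,y}-\ell_\beta(y)|>\varepsilon n\}\le4e^{-cn}$ with $c=c(\beta,\varepsilon)>0$. By Borel--Cantelli, almost surely
\[
\max_{y\in L_n,\ y\ge0}\,|B^\beta_{0,y}-\ell_\beta(y)|=o(n)\qquad\text{for every }\beta\in\cA.
\]
Let $y_n=\bg^{\alpha,0}_n$. Along this path \eqref{dom} is an equality for $B^\alpha$ and an inequality for $B^\beta$, so $B^\alpha_{0,y_n}\le B^\beta_{0,y_n}$. Thus every limit point $\zeta\in\cU$ of $y_n/n$ satisfies $\ell_\alpha(\zeta)\le\ell_\beta(\zeta)$ for all $\beta\in\cA$, and by continuity for all $\beta\in(0,1)$. The derivative in $\beta$ therefore vanishes at $\alpha$. This says $\zeta_1/\alpha^2=\zeta_2/(1-\alpha)^2$, that is, $\zeta=\uvec(\alpha)$.
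\end{proof}

Since finite geodesics are unique, two geodesics from the same point never meet again once they separate. By planarity,
\begin{equation}\label{order}
\text{the one that separates by an $\evec_2$ step stays strictly left of the other.}
\end{equation}

\begin{lemma}\label{l:tau}
There are random variables $\tau_x$, $x\in\Z^2$, each uniform on $(0,1)$, such that almost surely the following holds for all $x$ and all $\alpha\in[0,1]$. If $v_n\ge x$, $|v_n|_1\to\infty$ and $v_n/|v_n|_1\to\uvec(\alpha)$, then for large $n$ the geodesic from $x$ to $v_n$ starts with $\evec_1$ if $\alpha>\tau_x$, and with $\evec_2$ if $\alpha<\tau_x$.
\end{lemma}

\begin{proof}
For $\beta<\gamma$ in $\cA$, Lemma \ref{l:dir} and \eqref{order} rule out $(a^\beta_x,a^\gamma_x)=(\evec_1,\evec_2)$. Let $\tau_x=\inf\{\beta\in\cA:a^\beta_x=\evec_1\}$, with $\inf\varnothing=1$. Then $a^\beta_x=\evec_1$ for $\beta>\tau_x$ and $a^\beta_x=\evec_2$ for $\beta<\tau_x$. The variables $I^\beta_x$ and $J^\beta_x$ are independent with rates $\beta$ and $1-\beta$, so $\P\{a^\beta_x=\evec_1\}=\beta$. Hence $\P\{\tau_x<\beta\}\le\beta\le\P\{\tau_x\le\beta\}$ for all $\beta\in\cA$, and $\tau_x$ is uniform.

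If $\alpha>\tau_x$, choose $\beta\in\cA\cap(\tau_x,\alpha)$. The geodesic $\bg^{\beta,x}$ starts with $\evec_1$, and by Lemma \ref{l:dir} it passes to the left of $v_n$ for large $n$. By \eqref{order}, the geodesic to $v_n$ cannot start with $\evec_2$. The case $\alpha<\tau_x$ is symmetric.
\end{proof}

Taking $v_n$ along the tails of a directed geodesic, we find that
\begin{equation}\label{rule}
\begin{gathered}
\text{a $\uvec(\alpha)$-directed geodesic leaves each of its vertices $y$}\\
\text{by $\evec_1$ if $\alpha>\tau_y$, and by $\evec_2$ if $\alpha<\tau_y$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:all}]
(i) Let $(x_n)$ be a semi-infinite geodesic from $x$. By \eqref{order} it stays weakly on one side of each $\bg^{\beta,x}$. So for no $\beta\in\cA$ does $\uvec(\beta)\cdot\evec_1$ lie strictly between the lower and upper limits of $x_n\cdot\evec_1/n$. As $\cA$ is dense, these limits agree.

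(ii) By (i) such a geodesic is $\evec_r$-directed. Since $0<\tau_y<1$ for all $y$, \eqref{rule} with $\alpha\in\{0,1\}$ shows that all its steps are $\evec_r$. Conversely, a straight path is a geodesic because it has no competitor.

(iii) Straight paths cover the two axis directions. For $0<\alpha<1$, choose $\beta_k\to\alpha$ in $\cA$. Along a subsequence the paths $\bg^{\beta_k,x}$ converge vertex by vertex to a path $\pi$, which is a geodesic. Let $\beta<\alpha<\gamma$ with $\beta,\gamma\in\cA$. By \eqref{order} and Lemma \ref{l:dir}, $\bg^{\beta_k,x}$ lies weakly between $\bg^{\beta,x}$ and $\bg^{\gamma,x}$ for large $k$, and so does $\pi$. Letting $\beta,\gamma\to\alpha$ shows that $\pi$ is $\uvec(\alpha)$-directed.
\end{proof}

\subsection{Coalescence and bi-infinite paths}\label{s:coal}

The exponential law plays no role in the next theorem.

\begin{theorem}\label{t:coal}
Let $Y$ be i.i.d.\ weights with $\P\{Y_0>t\}>0$ for all $t$. Let $B$ be a random cocycle that recovers $Y$, has a translation-invariant law, and satisfies Proposition {\rm\ref{p:stat}(c)}. Then almost surely any two paths $\bg^x$ and $\bg^y$ meet, and no bi-infinite path follows the arrows.
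\end{theorem}

\begin{proof}
Paths that follow the arrows stay together once they meet. Let $W_x$ be the event that $\bg^x$ and $\bg^{x+\dvec}$ never meet. On $W_x$ we say that a \emph{wall} stands between $x$ and $x+\dvec$. By planarity, the paths from two points of one level are disjoint if and only if some wall stands between these points.

On the event $W_{x+\evec_2}$ a wall separates the two successors $x+\evec_2$ and $x+\evec_1$ of $x$. Split this event according to the side that $x$ chooses:
\[
A_x=W_{x+\evec_2}\cap\{a_x=\evec_2\},\qquad C_x=W_{x+\evec_2}\cap\{a_x=\evec_1\}.
\]
The event $W_x$ occurs if and only if a wall stands between $\bg^x_1$ and $\bg^{x+\dvec}_1$. This wall either separates the successors of $x$, with $x$ stepping to its left, or separates the successors of $x+\dvec$, with $x+\dvec$ stepping to its right. Therefore
\begin{equation}\label{wall}
W_x=A_x\cup C_{x+\dvec}.
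\end{equation}

\medskip
{\bf Step 1.} \emph{Walls do not merge: $\P(A_0\cap C_{\dvec})=0$.} By translation invariance and \eqref{wall},
\[
\P(A_0)+\P(C_{\dvec})=\P(A_0)+\P(C_0)=\P(W_{\evec_2})=\P(W_0)=\P(A_0\cup C_{\dvec}).
\]

\medskip
{\bf Step 2.} \emph{For $k\ge1$, if $\P(A_0\cap C_{k\dvec})=0$ then $\P(W_0\cap W_{k\dvec})=0$.} By definition,
\[
A_0\cap C_{k\dvec}=W_{\evec_2}\cap W_{k\dvec+\evec_2}\cap E,\qquad E=\{a_0=\evec_2,\ a_{k\dvec}=\evec_1\}.
\]
See Figure \ref{f:wall}. Let $\cF$ be the $\sigma$-algebra generated by the restriction of $B$ to levels $2$ and higher, together with all the weights on $L_1$ except $Y_{\evec_2}$ and $Y_{k\dvec+\evec_1}$. These two weights are independent of each other and of $\cF$. By \eqref{arrow}, the arrows on levels $1$ and higher are $\cF$-measurable, so $W_{\evec_2}\cap W_{k\dvec+\evec_2}\in\cF$.

Fix $v\in L_2$. By \eqref{arrow},
\[
E=\{B_{\evec_2,v}>B_{\evec_1,v},\ \ B_{k\dvec+\evec_1,v}\ge B_{k\dvec+\evec_2,v}\}.
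\]
By \eqref{rec}, $B_{x,v}-Y_x$ is $\cF$-measurable for every $x\in L_1$. Since $k\ge1$, neither $\evec_1$ nor $k\dvec+\evec_2$ is one of the two excluded sites. Hence
\[
E=\{Y_{\evec_2}>S,\ Y_{k\dvec+\evec_1}\ge T\}
\]
with finite $\cF$-measurable $S$ and $T$. The weights are unbounded, so $\P(E\,|\,\cF)>0$ almost surely. Thus $\P(A_0\cap C_{k\dvec})=0$ forces $\P(W_{\evec_2}\cap W_{k\dvec+\evec_2})=0$. Now translate by $-\evec_2$.

\begin{figure}[ht]
\begin{tikzpicture}[>=latex,xscale=1.9,yscale=1.2]
\foreach \j in {0,1,2,3} \node[circle,fill,inner sep=1.3pt] at (\j,0) {};
\foreach \j in {-0.5,0.5,1.5,2.5,3.5} \node[circle,fill,inner sep=1.3pt] at (\j,1) {};
\node[circle,draw,inner sep=3pt] (p) at (-0.5,1) {};
\node[circle,draw,inner sep=3pt] (q) at (3.5,1) {};
\draw[->,thick] (0,0)--(p);
\draw[->,thick] (3,0)--(q);
\draw[dashed,thick] (0,1.7)--(0,1)--(0.5,0)--(0.5,-0.3);
\draw[dashed,thick] (3,1.7)--(3,1)--(2.5,0)--(2.5,-0.3);
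\node[below=2pt] at (0,0) {\small$0$};
\node[below=2pt] at (3,0) {\small$k\dvec$};
\node[above=4pt] at (-0.5,1) {\small$\evec_2$};
\node[above=4pt] at (0.5,1) {\small$\evec_1$};
\node[above=4pt] at (2.5,1) {\small$k\dvec+\evec_2$};
\node[above=4pt] at (3.5,1) {\small$k\dvec+\evec_1$};
\node at (-1.2,0) {\small$L_0$};
\node at (-1.2,1) {\small$L_1$};
\end{tikzpicture}
\caption{\small The event $A_0\cap C_{k\dvec}$ for $k=3$, with levels drawn horizontally. Large weights at the circled sites attract the two arrows. The walls (dashed) are then one unit closer on $L_0$ than on $L_1$.}\label{f:wall}
\end{figure}

\medskip
{\bf Step 3.} \emph{There are no walls.} By \eqref{wall}, $A_0\cap C_{(k+1)\dvec}\subset W_0\cap W_{k\dvec}$. Starting from Step 1, and alternating Step 2 with this inclusion, we obtain $\P(W_0\cap W_{k\dvec})=0$ for every $k\ge1$. The infinitely many events $W_{j\dvec}$, $j\in\Z$, are thus disjoint up to null sets and have the same probability. That probability is zero.

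So almost surely any two paths from a common level meet. For points on different levels, first follow the lower path up to the level of the other point.

\medskip
{\bf Step 4.} \emph{There is no bi-infinite path.} Suppose a bi-infinite path follows the arrows and passes through $0$. For each $n$, the set $\{x\in L_{-n}:\bg^x_n=0\}$ is then finite and nonempty, so it has a rightmost point. The probability of this is at most
\[
\sum_{x\in L_{-n}}\P\{\bg^x_n=0\ne\bg^{x+\dvec}_n\}
=\sum_{x\in L_{-n}}\P\{\bg^0_n=-x\ne\bg^{\dvec}_n\}
=\P\{\bg^0_n\ne\bg^{\dvec}_n\}.
\]
The right side tends to $\P(W_0)=0$ as $n\to\infty$. The same applies with any other vertex in place of $0$.
\end{proof}

\subsection{Conclusion of the proofs}\label{s:end}

Fix $\uvec=\uvec(\alpha)\in\ri\cU$. From now on $B$, $a_x$ and $\bg^x$ refer to the parameter $\alpha$.

\begin{proof}[Proof of Theorem \ref{t:fixed}]
By Lemma \ref{l:dir}, $\bg^x$ is a $\uvec$-directed geodesic from $x$. Almost surely $\tau_y\ne\alpha$ for all $y$. Then \eqref{rule} determines the step of a $\uvec$-directed geodesic at each vertex $y$, and this step is $a_y$ because $\bg^y$ is such a geodesic. So every $\uvec$-directed geodesic, semi-infinite or bi-infinite, follows the arrows. This gives uniqueness, with $\pi^{\uvec,x}=\bg^x$. Theorem \ref{t:coal} gives coalescence and part (ii).

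By Lemma \ref{l:tau}, $a_y$ is almost surely the limit of the first step of the geodesic from $y$ to $y+\lfloor n\uvec\rfloor$. Hence the arrows, and with them the paths $\pi^{\uvec,x}$, are Borel functions of $Y$ that commute with translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Let $z$ be the first common vertex of $\bg^x$ and $\bg^y$. Equality in \eqref{dom} gives
\begin{equation}\label{bus}
B_{x,y}=B_{x,z}-B_{y,z}=G_{x,z}-G_{y,z}.
\end{equation}
So $B$ too is almost surely a Borel function of $Y$ that commutes with translations. The weights $\wt Y_x=X_{-x}=X_0\circ\theta_{-x}$ recovered by $\wt B$ therefore satisfy (i).

By Proposition \ref{p:stat}(a), $(\wt Y,\wt B)$ has the law of $(Y,B)$. Hence $\wt Y$ is i.i.d.\ $\Exp(1)$, and the arrows $\wt a$ of $\wt B$ almost surely trace the $\uvec$-directed geodesics of $\wt Y$.

Given $y$, put $w=-y-\evec_1-\evec_2$. Then $\wt B_{y+\evec_2,y+\evec_1}=B_{w+\evec_2,w+\evec_1}$, so $\wt a_y=a_w$ by \eqref{arrow}. The edge $\{y,y+\evec_r\}$ lies in $\wt\cT_\uvec$ if and only if $\{w+\evec^*-\evec_r,\,w+\evec^*\}$ lies in $\cT^*_\uvec$. This dual edge crosses $\{w,w+\evec_{3-r}\}$, so it lies in $\cT^*_\uvec$ exactly when $a_w=\evec_r$, that is, when $\wt a_y=\evec_r$. This proves (ii).
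\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mc}]
The edges that join $L_{N-1}$ to $L_N$ form a down-right path. By Proposition \ref{p:stat}(b), the arrows $\sigma_j=a_{(N+j,-j-1)}$ are i.i.d.\ with $\P\{\sigma_j=\evec_1\}=\alpha$. The type $\xi_j$ is $s$, $c$, $h$ or $v$ according as $(\sigma_{j-1},\sigma_j)$ equals $(\evec_2,\evec_1)$, $(\evec_1,\evec_2)$, $(\evec_1,\evec_1)$ or $(\evec_2,\evec_2)$. Consecutive pairs from an i.i.d.\ sequence form a stationary Markov chain, and its transition probabilities and marginal are the stated ones.
\end{proof}

\begin{remark}
The Busemann limit, which is an input in \cite{Sep}, is a consequence here. Let $|v_n|_1\to\infty$ and $v_n/|v_n|_1\to\uvec$. Apply Lemma \ref{l:tau} at the successive vertices of $\bg^x$ and $\bg^y$ up to their meeting point $z$. For large $n$, the geodesics from $x$ and $y$ to $v_n$ both pass through $z$, and so $G_{x,v_n}-G_{y,v_n}=B_{x,y}$ by \eqref{bus}.
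\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} D.~Ahlberg and C.~Hoffman. Random coalescing geodesics in first-passage percolation. arXiv:1609.02447.

\bibitem{AP} T.~Antunovi\'c and E.~B.~Procaccia. Stationary Eden model on groups. arXiv:1410.4944.

\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{BSS} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. arXiv:1704.05219.

\bibitem{BKP} N.~Berger, J.~J.~Kagan and E.~B.~Procaccia. Stretched IDLA. arXiv:1209.3112.

\bibitem{BK} R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{CK} J.~Chaika and A.~Krishnan. Stationary coalescing walks on the lattice. arXiv:1612.00434.

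\bibitem{Cou} D.~Coupier. Multiple geodesics with the same direction. \emph{Electron. Commun. Probab.} 16 (2011), 517--527.

\bibitem{DH} M.~Damron and J.~Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. arXiv:1209.3036.

\bibitem{FP} P.~A.~Ferrari and L.~P.~R.~Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005), 1235--1254.

\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geodesics and the competition interface for the corner growth model. arXiv:1510.00860.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geometry of geodesics through Busemann measures in directed last-passage percolation. arXiv:1908.09040.

\bibitem{JRS26} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geodesics with a common direction in the planar corner growth model. arXiv:2612.13572.

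\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. First pair coalescence among three geodesics. arXiv:2610.27433.

\bibitem{LN} C.~Licea and C.~M.~Newman. Geodesics in two-dimensional first-passage percolation. \emph{Ann. Probab.} 24 (1996), 399--410.

\bibitem{New} C.~M.~Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.

\bibitem{Pim} L.~P.~R.~Pimentel. Duality between coalescence times and exit points in last-passage percolation models. arXiv:1307.7769.

\bibitem{Notes} T.~Sepp\"al\"ainen. Variational formulas, Busemann functions, and fluctuation exponents for the corner growth model with exponential weights. arXiv:1709.05771.

\bibitem{Sep} T.~Sepp\"al\"ainen. Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process. arXiv:1812.02689.

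\bibitem{SS} T.~Sepp\"al\"ainen and X.~Shen. Coalescence estimates for the corner growth model with exponential weights. arXiv:1911.03792.

\end{thebibliography}

\end{document}
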